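# Sharp thresholds for higher homology of random geometric complexes in the thermodynamic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Build a Vietoris–Rips or Čech complex at scale $r$ on a Poisson sample of intensity $\lambda r^{-d}$ from a closed Riemannian manifold $M$. Gorski showed that $H_1(M)$ appears in this complex at a sharp threshold in $\lambda$, and conjectured the same in higher degrees. There, sharpness has been known only for models on flat tori, where it comes from symmetry.

We prove sharpness on every closed manifold, in every degree and over every field. Each class of $H_k(M)$ appears in a window of width $O(1/|\log r|)$ around a deterministic intensity. Between the thresholds, the subspace of classes that have appeared is deterministic. The main tool is a two-arm estimate for $k$-cycles, which also gives a higher-dimensional form of the uniqueness of the infinite cluster.

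We do not prove that the thresholds converge as $r\to0$, or that all classes share one threshold. We show that the latter statement, and the conjectured description of the kernel, both fail for an isometry-invariant, finite-range variant of the complex.

## 1. Introduction

How many samples from a manifold are needed before its holes show up in a complex built on those samples? For one-dimensional holes, Gorski [G] found the answer: they appear exactly when the underlying graph percolates. He used this to recover $H_1(M)$ from a graph of bounded average degree. For holes of higher dimension, the first thing to decide is whether they appear abruptly at all. This question was raised by Bobrowski and Skraba [BS], and is the subject of this paper.

Let $M$ be a connected closed Riemannian manifold of dimension $d\ge2$. Fix $1\le k\le d-1$ and a coefficient field $\mathbb F$. For a finite set $X\subset M$, let $\mathcal C_r(X)$ be either the Vietoris–Rips complex at scale $r$ or the Čech complex of balls of radius $r/2$. For small $r$ there is a natural map
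$$H_k(\mathcal C_r(X))\to H_k(M),$$
whose image we denote by $\operatorname{Im}(X)$. Let $X_\lambda$ be a Poisson process on $M$ with intensity measure $\lambda r^{-d}\,dM$. The thermodynamic regime is the limit $r\to0$ with $\lambda$ of constant order.

The conjecture in [G], stated for the Vietoris–Rips complex, has two parts.

- There is a constant $\lambda_{c,k}(d)$ such that, with high probability, the natural map is zero for $\lambda<\lambda_{c,k}$ and onto for $\lambda>\lambda_{c,k}$.
- For $\lambda>\lambda_{c,k}$, the $k$-cycles that vanish in $H_k(M)$ are generated by cycles of diameter $o(1)$.

Our main theorem establishes the sharpness asked for in the first part. Write $b=\dim H_k(M)$ and assume $b\ge1$.

**Theorem 1.** *There are constants $0<\lambda_-<\lambda_+<\infty$ depending only on $d$, constants $c,C>0$ depending only on $d$ and $k$, and $r_0(M)>0$, with the following property. For each $r\le r_0$ there are numbers*
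$$\lambda_-\le\lambda_1(r)\le\dots\le\lambda_b(r)\le\lambda_+$$
*such that, for all $0<\epsilon\le\lambda_-/2$:*

1. *For each $j$,*
$$\mathbb P\big(\dim\operatorname{Im}(X_{\lambda_j(r)-\epsilon})\ge j\big)\le2r^{c\epsilon},\qquad \mathbb P\big(\dim\operatorname{Im}(X_{\lambda_j(r)+\epsilon})<j\big)\le2r^{c\epsilon}.$$
2. *Each nonzero $h\in H_k(M)$ has a threshold $\lambda_h(r)\in[\lambda_-,\lambda_+]$ around which the event $\{h\in\operatorname{Im}(X_\lambda)\}$ satisfies the same bounds.*
3. *If $|\lambda-\lambda_j(r)|\ge2\epsilon$ for all $j$, then there is a deterministic subspace $V\subseteq H_k(M)$, of dimension $\#\{j:\lambda_j(r)<\lambda\}$, such that*
$$\mathbb P\big(\operatorname{Im}(X_\lambda)=V\big)\ge1-C\epsilon^{-1}r^{c\epsilon}.$$

**Corollary 2.** *Suppose that $b=1$, or that the isometry group of $M$ acts irreducibly on $H_k(M)$. Then for each fixed small $\epsilon>0$, with probability tending to $1$, the natural map is zero at intensity $\lambda_1(r)-\epsilon$ and onto at intensity $\lambda_1(r)+\epsilon$.*

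The corollary covers, for example, every metric on $\mathbb{RP}^d$ in all degrees over $\mathbb F_2$, and every metric on a complex projective space in all even degrees.

Gorski's argument for $k=1$ rests on the uniqueness of the giant component. He points out that it is unclear even how to formulate uniqueness in higher degrees. The estimate behind Theorem 1 gives a formulation and a proof. By a *locally finite* $k$-cycle we mean a possibly infinite formal sum of $k$-simplices with zero boundary.

**Theorem 3.** *Let $X$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$. For all but countably many $\lambda$, the following holds almost surely. For every locally finite $k$-cycle $z$ of $\mathcal C_1(X)$ and every bounded set $K$, some finite $k$-cycle agrees with $z$ on all simplices having a vertex in $K$.*

For $k=1$ this says that no cluster has two ends. By insertion tolerance, that is the uniqueness of the infinite cluster.

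Theorem 1 falls short of the conjecture. Its thresholds may depend on $r$, on $M$ and on the class, and it says nothing about the kernel. Our last theorem shows that dependence on the class and a larger kernel both occur in a closely related model. So they cannot be ruled out by arguments that use only monotonicity, finite range and invariance under isometries.

Let $p:\widetilde M\to M$ be the orientation double cover, and let $\widetilde X$ be a Poisson process on $\widetilde M$ of intensity $\lambda r^{-d}$. We think of $\widetilde X$ as a sample of left- and right-handed particles in $M$. Fix $0<\delta<1$, and join $x,y\in\widetilde X$ if
$$d_{\widetilde M}(x,y)<r\qquad\text{or}\qquad d_M(px,py)<\delta r.$$
Let $\mathcal G$ be the clique complex of this graph. We measure diameters of its cycles after projecting to $M$.

**Theorem 4.** *Let $2\le k\le d-1$ and $\Lambda>\lambda_+$. There are $\delta(\Lambda,d)>0$ and $s_0(M)>0$ such that, for each $\lambda\in[\lambda_+,\Lambda]$, the following holds with probability tending to $1$. There is a surjection*
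$$\Theta:Z_k(\mathcal G)\to H_k(\widetilde M)$$
*which vanishes on all cycles of diameter at most $s_0$, and $p_*\Theta$ is the natural map to $H_k(M)$. In particular:*

1. *If $M$ is orientable, the natural map is onto, but $Z_k(\mathcal G)$ modulo the cycles of diameter at most $s_0$ has dimension at least $2b$.*
2. *If $M$ is the product of a Klein bottle and $\mathbb T^{d-2}$, and $\mathbb F=\mathbb F_2$, the natural map is neither zero nor onto.*

In the second case the map does become onto once $\lambda\ge\lambda_+\delta^{-d}$, since $\mathcal G$ contains the Vietoris–Rips complex of $p(\widetilde X)$ at scale $\delta r$. So different classes of the same degree appear at different finite intensities.

### 1.1 Proof outline

An increasing event has a sharp threshold if no small region has much influence on it. On a torus this can be arranged by symmetry. A general metric has no isometries, and we use linear algebra instead.

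Suppose that adding a point $x$ creates a cycle $z$ in a new class. Then no small cycle can agree with $z$ on the simplices containing $x$, since subtracting it would remove $x$ without changing the class. We call this local situation the *two-arm event*.

In Section 4 we show that each such point in a ball of radius $R$ raises the dimension of a certain space of chains on the boundary of the ball. That dimension is $O(R^{d-1})$, while the ball has volume of order $R^d$. Hence the two-arm probability is $O(1/R)$ on average over $\lambda$. Theorem 3 follows quickly.

Section 5 transfers this bound to $M$ and converts it into a bound on influences, using a filling lemma from Section 3. Section 6 deduces Theorem 1. Section 7 proves Theorem 4.

### 1.2 Related work

Bobrowski and Skraba [BS] introduced homological percolation. On the flat torus they established subcritical and supercritical phases in every degree, and a sharp threshold for $k=1$. Gorski [G] extended the case $k=1$ to all manifolds. His theorem shows that our $\lambda_j(r)$ then converge to the critical intensity of continuum percolation.

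Duncan, Kahle and Schweinhart [DKS] proved sharp thresholds in all degrees for lattice models on tori, over fields of characteristic other than $2$. In general degree their thresholds may also depend on the size of the system. Schweinhart and Shuman [SS] treated Voronoi percolation in the middle degree of a torus. Both proofs apply the theorem of Friedgut and Kalai [FK] to a transitive symmetry group. Kanazawa, Bobrowski and Skraba [KBS] proved sharpness and uniqueness for a different higher-dimensional notion, the percolation of tubes.

Several of our ideas have predecessors.

- Comparing free and wired counts to obtain uniqueness for almost every parameter goes back to Aizenman, Kesten and Newman [AKN]. Related results are due to Häggström [Hä] for rigidity and to Lyons [L] for determinantal complexes.
- Duminil-Copin, Kozma and Tassion [DKT] combined a two-arm bound with an influence inequality for ordinary percolation.
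- Our local modifications follow Aizenman and Grimmett [AG], and we use normal coordinates as in [DGM].
- On an orientable manifold, the graph of Theorem 4 is the geometric block model of [GMPS].

## 2. Review of homology and notation

Define the *size* of a finite set to be its diameter in the Vietoris–Rips case, and twice the least radius of a closed ball containing it in the Čech case. The simplices of $\mathcal C_r(X)$ are the finite subsets of $X$ of size less than $r$. In both cases,
$$\operatorname{diam}\le\operatorname{size}\le2\operatorname{diam}.$$

Order the vertices and map each simplex into $M$ by repeated geodesic coning. For small $r$ this defines a chain map $\iota$ to the singular chains of $M$, and $\iota\sigma$ lies in any small convex ball containing $\sigma$. The natural map sends a cycle $z$ to $[z]:=[\iota z]$. Small balls are contractible, so there is $s_0(M)>0$ such that
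$$[z]=0\quad\text{for every $k$-cycle $z$ of diameter at most }s_0.\tag{1}$$
The subspace $\operatorname{Im}(X)$ increases with $X$.

For a $k$-chain $c$ and a vertex $x$, the *star* $\operatorname{st}_xc$ is the part of $c$ on simplices containing $x$. For a ball $Q$, we write $c|_Q$ for the part of $c$ on simplices with all vertices in $Q$. We will use the following observation several times.

**(R)** *Suppose that $\partial c$ has no simplex with all vertices in $Q$. Then every vertex of $\partial(c|_Q)$ is at distance less than $r$ from the complement of $Q$.*

Indeed, each simplex of $\partial(c|_Q)$ must be a face of a simplex of $c$ that has a vertex outside $Q$.

A *$\rho$-net* is a maximal $\rho r$-separated subset of $M$. Its Voronoi cells have diameter at most $2\rho r$ and contain balls of radius $\rho r/2$. There are $O(r^{-d})$ cells. For small $r$, the number meeting a ball of radius $Lr$ is bounded in terms of $d,\rho,L$.

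Balls are open unless stated otherwise. We always take $r$ small in terms of $M$, and constants $c,C$ may change from line to line.

## 3. Some facts about complexes on Riemannian manifolds

We first confine the thresholds to a compact interval. On the torus this is in [BS].

**Lemma 5.** *There are $0<\lambda_-\le1<\lambda_+<\infty$, depending only on $d$, such that as $r\to0$,*
$$\mathbb P\big(\operatorname{Im}(X_{\lambda_-})=0\big)\to1,\qquad\mathbb P\big(\operatorname{Im}(X_{\lambda_+})=H_k(M)\big)\to1.$$

*Proof.* The expected number of self-avoiding paths with $\ell$ edges is $O(r^{-d})(C\lambda)^\ell$. For small $\lambda$, all components therefore have diameter $O(r|\log r|)$ with high probability, and (1) gives the first claim.

For the second, take a $\frac1{32}$-net, and call a net point $q$ *empty* if $B(q,r/64)$ contains no sample point. These events are independent and have probability at most $e^{-c\lambda}$. Let $A$ be the union of the closed balls of radius $r/32$ around the empty points. For large $\lambda$, counting paths in the net shows that with high probability each component $A_i$ of $A$ lies in a closed ball $B_i$ of radius $O(r|\log r|)$.

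By excision,
$$H_k(M,M\setminus A)=\bigoplus_iH_k(M,M\setminus A_i).$$
The map from $H_k(M)$ to the $i$th summand factors through $H_k(M,M\setminus B_i)$, which vanishes because $k\ne d$. Hence every class of $H_k(M)$ has a singular representative in $M\setminus A$.

Subdivide this representative until its simplices have diameter less than $r/4$. Every point outside $A$ is within $r/8$ of the sample. Moving each vertex to such a sample point gives a cycle of $\mathcal C_r(X)$. It has the same class, by the acyclic carrier theorem applied to small convex balls. ∎

The next lemma says that extra points are useless in a region that is already densely sampled. Put $\theta=1/(20k)$.

**Lemma 6.** *Let $X$ be finite, and suppose that every point of $B(q,4r)$ is within $\theta r$ of $X$. Then $\operatorname{Im}(X\cup P)=\operatorname{Im}(X)$ for every finite $P\subset B(q,r)$.*

*Proof.* We claim that every reduced $(k-1)$-cycle $w$ of $\mathcal C_r(X\cap B(q,2r))$ bounds in $\mathcal C_r(X\cap B(q,4r))$.

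The claim implies the lemma. Write a $k$-cycle of $\mathcal C_r(X\cup P)$ as $z=z_0+z_1$, where $z_1$ consists of the simplices with a vertex in $P\setminus X$. Then $\partial z_1=-\partial z_0$ has all its vertices in $X\cap B(q,2r)$. So $\partial z_1=\partial c$ for some chain $c$ on $X\cap B(q,4r)$. The cycle $z_0+c$ lies in $\mathcal C_r(X)$, and it differs from $z$ by the small cycle $z_1-c$. Now apply (1).

*The claim for the Čech complex.* The balls of radius $r/2$ around $X\cap B(q,2r)$ lie in the contractible set $B(q,3r)$. That set is covered by the balls of radius $r/2$ around $X\cap B(q,4r)$. The claim follows because the nerve theorem commutes with inclusions [CO].

*The claim for the Vietoris–Rips complex.* Use normal coordinates at $q$, scaled by $1/r$. For small $r$ they distort distances in $B(q,4r)$ by a factor of at most $1+\theta$. Regard $w$ as an affine chain in the Euclidean ball $B(0,2)$.

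Let $S$ be barycentric subdivision. Let $T$ be the usual chain homotopy between $S$ and the identity, defined by coning $\sigma-T\partial\sigma$ from the barycentre of $\sigma$ [Ha, proof of Proposition 2.21]. Let $u$ be the cone over $w$ from the origin. Then
$$w=\partial c,\qquad c=\sum_{i=0}^{N-1}TS^iw+S^Nu.$$
Choose $N$ so that the simplices of $S^Nu$ have diameter at most $1/2$.

Consider two vertices of a simplex of $Tw$. Either both belong to one simplex of $w$, or one is the barycentre of a face of a simplex of $w$ and the other lies in that face. In the second case their distance is at most $(1-1/k)(1+\theta)$. The same number bounds the diameters of the simplices of $Sw$, and hence of $TS^iw$ for $i\ge1$.

So two vertices of a simplex of $c$ either belong to one simplex of $w$, or are at Euclidean distance at most $(1-\frac1{2k})(1+\theta)$. Replace each vertex of $c$ outside $X$ by a point of $X$ within $\theta r$ of it. Pairs of the second kind are now at Riemannian distance at most
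$$\Big(1-\frac1{2k}\Big)(1+\theta)^2r+2\theta r<r.$$
After discarding degenerate simplices, we have a chain of $\mathcal C_r(X\cap B(q,4r))$ with boundary $w$. ∎

## 4. The two-arm estimate and the proof of Theorem 3

In this section we work in $\mathbb R^d$ with $r=1$, and $X_\lambda$ has intensity $\lambda$.

Let $x\in X$. We say that $x$ *has two arms to distance $R$ in $X$* if there is a $k$-chain $c$ of $\mathcal C_1(X\cap B(x,R))$ such that:

- every vertex of $\partial c$ lies outside $B(x,R-1)$;
- no $k$-cycle of $\mathcal C_1(X\cap B(x,R))$ has star $\operatorname{st}_xc$ at $x$.

For $k=1$ this is the classical event that two different components of $(X\cap B(x,R))\setminus\{x\}$ are adjacent to $x$ and reach the boundary. Put
$$\pi_R(\lambda)=\mathbb P\big(0\text{ has two arms to distance $R$ in }X_\lambda\cup\{0\}\big).$$

**Proposition 7.** *For each $\Lambda<\infty$ there is $C(d,k,\Lambda)$ such that, for all $R\ge8$,*
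$$\int_0^\Lambda\pi_R(\lambda)\,d\lambda\le\frac CR.$$

*Proof.* Let $Q=B(0,R/2)$, and let $\Sigma=Q\setminus B(0,R/2-1)$ be its boundary shell. Define $W(X)$ to be the space of $(k-1)$-chains that have all their vertices in $X\cap\Sigma$ and are boundaries in $\mathcal C_1(X\cap Q)$. Put $\Phi(X)=\dim W(X)$.

The space $W(X)$ increases with $X$. Its dimension is at most the number of $(k-1)$-simplices in the shell, so
$$\mathbb E\,\Phi(X_\Lambda)\le CR^{d-1}.\tag{2}$$

Let $x\in B(0,R/4)\setminus X$, and suppose that $x$ has two arms to distance $R$ in $X\cup\{x\}$, with witness $c$. We claim that
$$\Phi(X\cup\{x\})\ge\Phi(X)+1.\tag{3}$$

Since $Q\subset B(x,R-1)$, observation (R) shows that $w=\partial(c|_Q)$ belongs to $W(X\cup\{x\})$. Suppose that $w\in W(X)$, say $w=\partial c'$ with $c'$ a chain on $X\cap Q$. Then $c|_Q-c'$ is a cycle inside $B(x,R)$. Its star at $x$ is $\operatorname{st}_xc$, because $c'$ avoids $x$ and every simplex containing $x$ lies in $Q$. This contradicts the choice of $c$, and proves (3).

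Give the points of $X_\Lambda$ independent uniform arrival times in $[0,\Lambda]$. Then $\Phi(X_\Lambda)$ is the sum of the increments of $\Phi$ at the arrivals. The Mecke formula [LP, Chapter 4] gives
$$\mathbb E\,\Phi(X_\Lambda)=\int_0^\Lambda\!\int_Q\mathbb E\big[\Phi(X_\lambda\cup\{x\})-\Phi(X_\lambda)\big]\,dx\,d\lambda.$$
All increments are nonnegative. By (3) and translation invariance, the right side is at least
$$\operatorname{vol}B(0,R/4)\int_0^\Lambda\pi_R(\lambda)\,d\lambda.$$
Comparing with (2) finishes the proof. ∎

*Proof of Theorem 3.* For $x\in X$, let $F_x(X)$ be the space of stars at $x$ of finite $k$-cycles, and $L_x(X)$ the space of stars at $x$ of locally finite $k$-cycles. Then $F_x\subseteq L_x$, and both spaces increase with $X$. Their dimensions are at most the number of $k$-simplices containing $x$. So
$$f(\lambda)=\mathbb E\dim F_0(X_\lambda\cup\{0\})\quad\text{and}\quad g(\lambda)=\mathbb E\dim L_0(X_\lambda\cup\{0\})$$
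are finite and nondecreasing, with $f\le g$.

If $F_0\ne L_0$, then by (R) the origin has two arms to every distance. Letting $R\to\infty$ in Proposition 7 shows that $f=g$ almost everywhere. By monotonicity, $f(\lambda)=g(\lambda)$ at every continuity point of $f$. These are all but countably many $\lambda$.

Fix such a $\lambda$. By the multivariate Mecke formula, almost surely
$$F_x(X\setminus P)=L_x(X\setminus P)\quad\text{for all finite }P\subset X\text{ and all }x\in X\setminus P.$$
Let $z$ be a locally finite cycle and write $X\cap K=\{x_1,\dots,x_m\}$. Choose a finite cycle $z_1$ with the same star as $z$ at $x_1$. Then $z-z_1$ is a locally finite cycle on $X\setminus\{x_1\}$. Match its star at $x_2$ by a finite cycle $z_2$ on $X\setminus\{x_1\}$, and continue in this way. The sum $z_1+\dots+z_m$ is the required cycle. ∎

## 5. Pivotal points and influences

We return to $M$. From now on,
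$$R=r^{-1/(d+2)},\qquad\lambda\in[\lambda_-/2,\ \lambda_++1].$$

**Lemma 8.** *For every $x\in M$,*
$$\mathbb P\big(\operatorname{Im}(X_\lambda\cup\{x\})\ne\operatorname{Im}(X_\lambda)\big)\le\pi_R(\lambda)+1/R.$$

*Proof.* On the event in question there is a cycle $z$ on $X_\lambda\cup\{x\}$ with $[z]\notin\operatorname{Im}(X_\lambda)$. Let $Q=B(x,Rr)$ and $c=z|_Q$. By (R), every vertex of $\partial c$ lies outside $B(x,(R-1)r)$.

Suppose that a cycle $z'$ in $Q$ had the same star at $x$ as $c$. Then $z-z'$ would avoid $x$. Since $Rr\to0$, it would also have class $[z]$ by (1), a contradiction. So the Riemannian version of the two-arm event holds. That event depends only on the $k$-skeleton of the complex in $Q$ and on the distances of its vertices from $x$.

Apply the chart $r^{-1}\exp_x^{-1}$, which maps $Q$ onto $B(0,R)$ and preserves rescaled distances from the centre. It distorts other distances, and the volume form, by a factor $1+O(\tau)$, where $\tau=(Rr)^2$. Here the implied constants depend on $M$. The image of $X_\lambda\cap Q$ can therefore be coupled to equal a homogeneous process of intensity $\lambda$ on $B(0,R)$, except with probability $O(\tau R^d)$.

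When the processes agree, the $k$-skeleta agree too, unless some set of at most $k+1$ points has Euclidean size $1+O(\tau)$. By scaling,
$$\operatorname{vol}\{(y_1,\dots,y_j):\operatorname{size}\{0,y_1,\dots,y_j\}<t\}=c_jt^{dj}.$$
So the expected number of such sets, including those that contain the origin, is $O(\tau R^d)$.

The total error is $O(R^{d+2}r^2)=O(r)$, which is at most $1/R$ for small $r$. ∎

Let $\mathcal P$ be an increasing property of subspaces of $H_k(M)$, false for $0$ and true for $H_k(M)$. Write $A$ for the set of configurations $X$ such that $\operatorname{Im}(X)$ has this property, and put
$$f(\lambda)=\mathbb P(X_\lambda\in A),\qquad\operatorname{piv}(x)=\mathbb P\big(X_\lambda\notin A,\ X_\lambda\cup\{x\}\in A\big).$$
The Margulis–Russo formula for Poisson processes [LP, Chapter 19] states that
$$f'(\lambda)=r^{-d}\int_M\operatorname{piv}(x)\,dM(x).\tag{4}$$

We use the following influence inequality, due to [BKKKL, FK], in the form given in [GJN].

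**Theorem 9.** *Let $E$ be an event determined by finitely many independent uniform random variables $U_i$. Let $I_i$ be the probability that*
$$0<\mathbb P\big(E\mid(U_j)_{j\ne i}\big)<1.$$
*If $0<\mathbb P(E)<1$, then for an absolute constant $c>0$,*
$$\sum_iI_i\ge c\,\mathbb P(E)\big(1-\mathbb P(E)\big)\log\frac1{2\max_iI_i}.$$

Let $Q_i$ be the Voronoi cells of a $\frac12$-net, with centres $q_i$. Generate $X_\lambda\cap Q_i$ from $U_i$, and take $E=\{X_\lambda\in A\}$. The influence $I_i$ also counts cases in which only a very unlikely configuration in $Q_i$ changes the outcome. Lemma 6 lets us replace such a configuration by one of bounded cost.

**Lemma 10.** *There is $C(d,k)$ such that, for every $i$,*
$$I_i\le Cr^{-d}\int_{B(q_i,5r)}\operatorname{piv}(x)\,dM(x).$$

*Proof.* Write $X=X_\lambda$. Suppose that the conditional probability of $E$ given $X\setminus Q_i$ lies strictly between $0$ and $1$. Since $A$ is increasing, $X\setminus Q_i\notin A$, while $(X\setminus Q_i)\cup P\in A$ for some finite $P\subset Q_i$. Let $D$ be the event that this conditional probability lies in $(0,1)$ and that $X\cap Q_i=\emptyset$. By independence,
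$$\mathbb P(D)\ge cI_i.$$

Take a $\frac\theta2$-net, and let $S_1,\dots,S_m$ be its Voronoi cells that meet $B(q_i,4r)$. They lie in $B(q_i,5r)$ and have volume at least $cr^d$, and $m\le C$. Let $y_l$ be uniform in $S_l$, with all choices independent of each other and of $X$.

On $D$, add to $X$ the points $y_l$ for which $X\cap S_l=\emptyset$, one at a time. Call the final configuration $X'$. It satisfies the hypothesis of Lemma 6, and $X'\cup P\in A$. Hence $X'\in A$. As $X\notin A$, some step of the procedure enters $A$.

It follows that $D$ is contained in the union, over $J\subset\{1,\dots,m\}$ and $l\notin J$, of the events
$$D_{J,l}=\big\{X\cap S_j=\emptyset\text{ for all }j\in J,\quad X\cup y_J\notin A,\quad X\cup y_J\cup\{y_l\}\in A\big\},$$
where $y_J=\{y_j:j\in J\}$.

Consider the law of $X\cup y_J$ restricted to the event that the cells $S_j$, $j\in J$, contain no point of $X$. It equals the law of $X$ restricted to the event that each of these cells contains exactly one point, multiplied by
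$$\prod_{j\in J}\big(\lambda r^{-d}\operatorname{vol}S_j\big)^{-1}\le C.$$
Therefore
$$\mathbb P(D_{J,l})\le\frac C{\operatorname{vol}S_l}\int_{S_l}\operatorname{piv}(x)\,dM(x).$$
Summing over the boundedly many pairs $(J,l)$ proves the lemma. ∎

## 6. Proof of Theorem 1 and Corollary 2

**Proposition 11.** *For each property $\mathcal P$ as above there is $\lambda_{\mathcal P}\in[\lambda_-,\lambda_+]$ such that, for all $0<\epsilon\le\lambda_-/2$,*
$$f(\lambda_{\mathcal P}-\epsilon)\le2r^{c\epsilon},\qquad f(\lambda_{\mathcal P}+\epsilon)\ge1-2r^{c\epsilon}.$$
*The constant $c$ depends only on $d$ and $k$.*

*Proof.* By Lemma 5, $f(\lambda_-)<\frac12<f(\lambda_+)$ for small $r$, uniformly in $\mathcal P$. The laws of $X_\lambda$ for different $\lambda>0$ are mutually absolutely continuous, and the empty configuration is not in $A$. Thus $0<f<1$. Let $\lambda_{\mathcal P}$ be the least solution of $f(\lambda)=\frac12$.

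The balls $B(q_i,5r)$ have bounded overlap. So Lemma 10 and (4) give
$$\sum_iI_i\le Cf'(\lambda).$$
Lemmas 10 and 8 give
$$\max_iI_i\le C\big(\pi_R(\lambda)+1/R\big).$$
Substituting both bounds into Theorem 9 yields
$$\frac d{d\lambda}\log\frac f{1-f}\ge c\log\frac1{C(\pi_R(\lambda)+1/R)}.$$

Integrate over an interval of length $\epsilon$ with $\lambda_{\mathcal P}$ as an endpoint. By Jensen's inequality and Proposition 7, the integral of the right side is at least
$$c\,\epsilon\log\frac{\epsilon R}C.$$
If $\epsilon\ge1/|\log r|$ and $r$ is small, this is at least $c'\epsilon|\log r|$. Since $\log(f/(1-f))$ vanishes at $\lambda_{\mathcal P}$, both bounds follow.

If $\epsilon<1/|\log r|$, the bounds are trivial once we take $c\le\log2$. ∎

*Proof of Theorem 1.* Apply Proposition 11 to the properties "$\dim V\ge j$" and "$h\in V$". This proves (1) and (2).

Part (3) follows at once from (1) if $\lambda<\lambda_1(r)$ or $\lambda>\lambda_b(r)$. Suppose instead that
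$$\lambda_j(r)+2\epsilon\le\lambda\le\lambda_{j+1}(r)-2\epsilon.$$
Let $X$ and $X'$ be independent copies of $X_\lambda$. Write each as a union of $m=\lceil\lambda/\epsilon\rceil$ independent Poisson processes of equal intensity. Let $X^{(i)}$ consist of the first $i$ pieces of $X'$ and the last $m-i$ pieces of $X$. Thus $X^{(0)}=X$ and $X^{(m)}=X'$.

Each $X^{(i)}$ is a copy of $X_\lambda$. Each $Y^{(i)}=X^{(i-1)}\cap X^{(i)}$ is a Poisson process with parameter at least $\lambda-\epsilon$. By (1), except with probability $2(2m+1)r^{c\epsilon}$,
$$\dim\operatorname{Im}(X^{(i)})\le j\quad\text{and}\quad\dim\operatorname{Im}(Y^{(i)})\ge j\quad\text{for all }i.$$
On this event the inclusions $Y^{(i)}\subset X^{(i-1)}$ and $Y^{(i)}\subset X^{(i)}$ force
$$\operatorname{Im}(X^{(i-1)})=\operatorname{Im}(Y^{(i)})=\operatorname{Im}(X^{(i)}).$$
Hence $\operatorname{Im}(X)=\operatorname{Im}(X')$, and this space has dimension $j$. By Fubini's theorem, some value $V$ of $\operatorname{Im}(X')$ has the required property. ∎

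*Proof of Corollary 2.* By part (1), it suffices to show that $\lambda_b(r)-\lambda_1(r)\to0$. This is trivial if $b=1$.

Otherwise, suppose that it fails. Along some sequence $r\to0$, a gap $\lambda_{j+1}(r)-\lambda_j(r)$ then stays bounded below. At the midpoint of that gap, part (3) gives a proper nonzero subspace $V$ which equals $\operatorname{Im}(X_\lambda)$ with probability greater than $1/2$. The law of $X_\lambda$ is invariant under isometries, so every isometry preserves $V$. This contradicts irreducibility. ∎

## 7. Proof of Theorem 4

Call a simplex of $\mathcal G$ *plain* if it belongs to the Vietoris–Rips complex of $\widetilde X$ in $\widetilde M$ at scale $r$. Call a point of $\widetilde X$ a *junction* if it is an endpoint of an edge that is not plain.

Every simplex of $\mathcal G$ projects into a small ball, over which $\widetilde M$ has two sheets. A simplex that is not plain has vertices on both sheets, so all its vertices are junctions.

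Group the junctions into *clusters* by linking two of them when their projections are at distance less than $r$. A cell of a $1$-net in $M$ contains a projected junction with probability at most $C\Lambda^2\delta^d$. This event depends only on the points within distance $r$ of the cell. For small $\delta$, counting paths in the net shows that with high probability every cluster $J$ projects into a ball $B_J$ of radius $O(r|\log r|)$.

We work on this event. We also assume the conclusion of Lemma 5 for the plain complex on each component of $\widetilde M$. It holds with high probability because $\lambda\ge\lambda_+$.

Write a $k$-cycle of $\mathcal G$ as
$$z=z'+\sum_Jz_J,$$
where $z'$ is its plain part and $z_J$ consists of its other simplices with vertices in $J$. Put $w_J=-\partial z_J$. Then $\partial z'=\sum_Jw_J$. Distinct clusters have disjoint vertex sets, so each $w_J$ is a cycle made of plain simplices.

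The set $p^{-1}(B_J)$ consists of two disjoint balls, so it has no homology in degree $k-1\ge1$. This is the only place where we use $k\ge2$. Choose a singular chain $c_J$ in $p^{-1}(B_J)$ with $\partial c_J=\iota w_J$, and define
$$\Theta(z)=\Big[\iota z'-\sum_Jc_J\Big]\in H_k(\widetilde M).$$
Since $H_k(p^{-1}(B_J))=0$, this class does not depend on the choices, and $\Theta$ is linear. It has the three stated properties.

- If $z$ has diameter at most $s_0$, take $c_J=0$ whenever $z_J=0$. Then the whole representative lies over one small ball of $M$, so $\Theta(z)=0$.
- On plain cycles, $\Theta$ is the natural map to $H_k(\widetilde M)$. This map is onto by Lemma 5.
- The difference $[z]-p_*\Theta(z)$ is represented by $\sum_J(\iota z_J+p_*c_J)$, where $\iota z_J$ is formed in $M$. Each summand is a cycle in $B_J$, so the difference vanishes.

If $M$ is orientable, then $\widetilde M$ consists of two copies of $M$, and (1) follows.

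For (2), let $M=K\times\mathbb T^{d-2}$ with $K$ the Klein bottle, and take $\mathbb F=\mathbb F_2$. We have shown that the image of the natural map is $p_*H_k(\widetilde M)$.

This space is nonzero. The fibre circle $a$ of $K$ lifts to the orientation cover, so the space contains $[a\times\mathbb T^{k-1}]\ne0$.

It is not all of $H_k(M)$. The first Stiefel–Whitney class satisfies $p^*w_1(M)=0$, so every class in the image has zero cap product with $w_1(M)$. But
$$w_1(M)\cap[K\times\mathbb T^{k-2}]=\big(w_1(K)\cap[K]\big)\times[\mathbb T^{k-2}],$$
which is nonzero by Poincaré duality on $K$ and the Künneth formula. ∎

## 8. Future directions

### 8.1 Convergence of the thresholds

By Theorem 1, the first part of Gorski's conjecture over a field is now a statement about deterministic numbers. It says that all the $\lambda_j(r)$, on all $d$-manifolds, converge to one limit. Proving this seems to require a Russo–Seymour–Welsh theory for $k$-cycles, comparing different shapes and scales. Theorem 4 shows that any proof must use something particular to the Vietoris–Rips or Čech complex.

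### 8.2 Two notions of uniqueness

Theorem 3 says that infinite cycles are approximable by finite ones. The conjectured description of the kernel says that giant cycles in the same class differ by small ones. For $k=1$ both express the uniqueness of the giant component.

For $k\ge2$ the second is not a consequence of the first. The proof of Theorem 3 applies unchanged to the model of Theorem 4 on $\mathbb R^d$. Yet in that model two families of giant cycles coexist, joined at sparse points without being identified. We do not know whether this can happen in the ordinary Vietoris–Rips complex.
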